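\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\hM}{\widehat M}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\title{\bfseries Degree and low sublevels for the resonant singular Paneitz equation with conical orders of either sign}
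\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the singular Paneitz equation on a closed four-manifold whose Paneitz kernel consists of the constants, for arbitrary conical orders greater than minus one. We compute the Leray--Schauder degree in every nonresonant chamber. At resonance we prove a degree formula for nonintegral orders under a sign condition on the mass defect, with no nondegeneracy assumption on the reduced interactions. We also determine the homotopy type of the very low sublevels for all orders, all masses and all positive curvature data. The model is a barycenter space on the manifold blown up at the points of positive order.
\end{abstract}

\tableofcontents

\section{The equation, the resonant degree and the low sublevels}
Ahmedou, Wu and Zhang \cite{AWZ} computed the degree of the singular Paneitz equation at a resonant mass and the homotopy type of its low sublevels. They assume that all conical orders are negative and, for the degree, that the reduced interactions are Morse functions. We admit positive orders and drop the Morse assumption. A point of positive order is heavier than an ordinary point. Ordinary bubbles can cluster at it, and its entire solutions need not be radial. We therefore use no bubble chart and work directly with the conformal volume measure.

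\subsection{The singular equation}
Let $(M,g)$ be a closed connected four-manifold of volume $V$ with $\ker P_g=\R$. Fix distinct marks $q_1,\dots,q_N$ of orders $\gamma_j>-1$, $\gamma_j\ne0$. Put $\mu_j=1+\gamma_j$, $\omega(q_j)=\mu_j$, and $\omega=1$ on $M^\circ=M\setminus\{q_1,\dots,q_N\}$. Let $G$ be the mean-zero kernel with $P_gG(a,\cdot)=16\pi^2(\delta_a-V^{-1})$. Near the diagonal $G=2\log(1/d)+H$, where $d=d_g$ and $H$ is jointly $C^2$ \cite[\S2]{AWZb}. For smooth $h>0$ and $\rho>0$ set $K=h\exp(-2\sum_j\gamma_jG(q_j,\cdot))$ and consider
\begin{equation}\label{eq}
P_gu=16\pi^2\rho(\mu_u-V^{-1}),\qquad \mu_u=\frac{Ke^{4u}}{\int_MKe^{4u}},\qquad \int_Mu=0 .
\end{equation}
This is the equation of \cite{AWZ} with $\kappa=8\pi^2\rho$, the smooth factor $e^{4f}$ of that paper being absorbed in $h$. When the solution set is compact in $H^2(M)$, let $d(\rho)$ be the Leray--Schauder degree of $u\mapsto u-G*(\rho\mu_u)$ on the mean-zero subspace. Write $w(I)=\sum_{j\in I}\mu_j$ and
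\[
\W=\{p+w(I):p\in\mathbb N_0,\ I\subset\{1,\dots,N\}\}.
\]
The positive elements of $\W$ are the walls.

\begin{theorem}[Degree in the chambers]\label{chamber}
For arbitrary orders and $\rho\notin\W$, the solution set of \eqref{eq} is compact and
\[
d(\rho)=\sum_{p+w(I)<\rho}(-1)^{p+|I|}\binom{\chi(M)-N}{p}.
\]
\end{theorem}

\subsection{Wall data and the degree at resonance}
A configuration of type $(p,I)$ is a point $A\in\Conf_p(M^\circ)/\mathfrak S_p$. List its $p$ ordinary points and the marks indexed by $I$ as $z_s$. Put $\mu_s=\omega(z_s)$, $\gamma_s=\mu_s-1$ and $\sigma_A=\sum_s\mu_s\delta_{z_s}$. Near $z_s$ define $K_s$ and $\Theta_s$ by
\[
K=d(\cdot,z_s)^{4\gamma_s}K_s,\qquad Ke^{4G*\sigma_A}=d(\cdot,z_s)^{-4-4\mu_s}\Theta_s .
\]
The reduced interaction is
\[
\F_{p,I}(A)=\sum_s\mu_s\Big[\log K_s(z_s)+2\mu_sH(z_s,z_s)+2\sum_{t\ne s}\mu_tG(z_s,z_t)\Big].
\]
Its gradient in an ordinary point $z_s$ is $b_s=\nabla\log\Theta_s(z_s)$. We call $A$ critical if these gradients vanish, which is automatic for $p=0$.

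A \emph{profile} of weight $\mu$ is a measure $\nu$ on $\R^4$ of mass $\mu$, with mean zero if $\mu=1$, whose density satisfies
\[
\nu(y)=|y|^{4(\mu-1)}\exp\Big(-8\int\log|y-y'|\,d\nu(y')\Big)\le C|y|^{4(\mu-1)}(1+|y|)^{-8\mu}.
\]
Profiles are the volume measures of the entire normal solutions, with the dilation fixed. Each weight has exactly one radial profile. There is $\gamma_*>0$ such that it is the only profile for $\mu<1+\gamma_*$; see \cite{Lin}, \cite[Theorem 1.3]{JFA} and \cite[Theorems 1.2 and 1.5]{LLWY}. Some larger weights have nonradial profiles \cite[Theorem 1.4]{LLWY}.

Let $\Rm(y,y')$ be the sectional curvature of the plane $y\wedge y'$ times $|y\wedge y'|^2$. With all tensors evaluated at $z_s$, put
\begin{align*}
\Q_s(y)&=\nabla^2\log\Theta_s(y,y)-\tfrac13\Ric(y,y)-\frac{|b_s|^2|y|^2-2(b_s\cdot y)^2}{4\gamma_s},\\
\Lambda_s(\nu)&=\int\Q_s\,d\nu+\frac43\iint\frac{\Rm(y,y')}{|y-y'|^2}\,d\nu\,d\nu\qquad(\mu_s>1/2).
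\end{align*}
The last term of $\Q_s$ is omitted at an ordinary point. Let $m=\max_s\mu_s$. If $m>1/2$, choose a profile $\nu_s$ at each center of weight $m$. Define
\[
C(A;\nu)=\begin{cases}
\sum_{\mu_s=m}\Theta_s(z_s)^{1/(2m)}\Lambda_s(\nu_s),&m>1/2,\\[2pt]
\sum_{\mu_s=m}\Theta_s(z_s)\tr\Q_s,&m=1/2,\\[2pt]
\displaystyle\lim_{r\to0}\Big[\int_{M\setminus\bigcup B_r(z_s)}Ke^{4G*\sigma_A}-\sum_s\frac{|S^3|\Theta_s(z_s)}{4\mu_sr^{4\mu_s}}\Big],&m<1/2 .
\end{cases}
\]
Call a critical configuration \emph{negative}, or \emph{positive}, if $C(A;\nu)$ has that strict sign for every choice of profiles. At a wall $\rho_*$ we assume:
\begin{equation*}\tag{S}
\begin{gathered}
\text{no $\mu_j\le\rho_*$ is an integer, and each critical configuration}\\
\text{of mass $\rho_*$ is negative or positive.}
\end{gathered}
\end{equation*}
Let $\K^-_{p,I}$ and $\K^+_{p,I}$ be the sets of negative and positive critical configurations. Write $\deg(\nabla\F_{p,I},\K)$ for the Poincar\'e--Hopf index on an isolating neighborhood of $\K$. For $p=0$ it is the cardinality of $\K$. Let $d_-$ and $d_+$ be the degrees in the chambers below and above $\rho_*$.

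\begin{theorem}[Degree at resonance]\label{wall}
Under \textup{(S)}, the sets $\K^\pm_{p,I}$ and the solution set of \eqref{eq} at $\rho_*$ are compact, and
\begin{align*}
d(\rho_*)&=d_-+\sum_{p+w(I)=\rho_*}(-1)^{p+|I|}\deg(\nabla\F_{p,I},\K^-_{p,I})\\
&=d_+-\sum_{p+w(I)=\rho_*}(-1)^{p+|I|}\deg(\nabla\F_{p,I},\K^+_{p,I}).
\end{align*}
\end{theorem}

If $m<1+\gamma_*$, there is no choice of profiles and the condition on $A$ is simply $C(A)\ne0$. For negative orders $C(A)$ is a positive multiple of the coefficient in \cite{AWZ}; see the end of Section~\ref{sec:defect}. Thus Theorem~\ref{wall} contains \cite[Theorem 1.5]{AWZ} and removes its Morse hypothesis. The remaining hypothesis cannot be dropped: on the round sphere with $N=0$, $h=1$ and $\rho_*=1$, one has $C=0$ and a noncompact solution set.

For larger $m$, the bound $|y\wedge y'|\le|y||y-y'|$ gives a criterion that needs no knowledge of the profiles. The configuration is positive if $\Q_s(y)>\frac43m\max|\sec_g|\,|y|^2$ for $y\ne0$ at every center of weight $m$. It is negative if the same holds for $-\Q_s$.

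\subsection{Barycenters on the blown-up manifold}
Put $dm_D=K\,dV_g/\int K$, $Z(u)=\int e^{4u}dm_D$ and
\[
J(u)=\langle P_gu,u\rangle-8\pi^2\rho\log Z(u).
\]
Let $E^\pm$ be the positive and negative spectral spaces of $P_g$, and $n_-=\dim E^-$. The reduced functional on $E^+$ is $F(w)=\max_{z\in E^-}J(w+z)$. Superscripts denote closed sublevels.

Remove small disjoint open geodesic balls $B_j$ of radius $r_0$ about the marks of positive order. Call the result $\hM$ and its boundary spheres $S_j$. The cost of a closed set $A\subset\hM$ is
\[
c(A)=\sum_{x\in A\setminus\partial\hM}\omega(x)+\sum_{\gamma_j>0}\min\{\mu_j,\#(A\cap S_j)\}.
\]
With the weak topology on probability measures, set
\[
\B_{<\rho}=\{\beta\in\Prob(\hM):c(\supp\beta)<\rho\}.
\]

\begin{theorem}[Topology of the low sublevels]\label{low}
For arbitrary orders, every $h$ and every $\rho>0$, resonant or not, and for all large $R$,
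\[
F^{-R}\simeq\B_{<\rho},\qquad J^{-R}\simeq\B_{<\rho}*S^{n_--1}.
\]
Here $S^{-1}=\varnothing$ and $\varnothing*Y=Y$.
\end{theorem}

For negative orders this is \cite[Theorem 1.3]{AWZ}. If all orders are positive and $1<\rho\le2$, then $\B_{<\rho}$ has the homotopy type of $M\setminus\{q_j:\mu_j\ge\rho\}$.

\begin{corollary}[Existence]\label{exist}
Suppose that $\B_{<\rho}$ is empty or noncontractible. Then \eqref{eq} has a solution if $\rho\notin\W$. The same holds if $\rho$ is a wall at which \textup{(S)} holds and no critical configuration is negative.
\end{corollary}

Three questions are not settled here. Theorem~\ref{wall} excludes integral weights $\mu_j\le\rho_*$. It also excludes configurations at which different profiles give different signs. Finally, we do not extend the graded Morse inequalities \cite[Theorem 1.4]{AWZ}.

\subsection{Relation to earlier work}
For negative orders, Theorem~\ref{chamber} and the three regimes of the mass defect are due to Ahmedou--Wu--Zhang \cite{AWZb}. On surfaces, Chen--Lin \cite{CL} proved the chamber formula for all orders, and Ahmedou--Ben Ayed \cite{ABA} treated resonance with positive nonintegral orders. For the regular resonant Paneitz equation see \cite{AN}. Jevnikar--Sire--Yang \cite{JSY} proved nonresonant existence for positive orders under a retraction hypothesis.

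The closest work on arbitrary orders is by Ahmedou--Hu--Wang--Zhang \cite{AHWZ}, on the nonresonant Dirichlet problem for the $N$-Laplacian. They decouple components by a common small parameter and find a local degree from a Pohozaev obstruction. Section~\ref{sec:index} uses both devices, localized at individual critical configurations. That paper obtains the Euler characteristic of the low sublevels and leaves their homotopy type open.

Weighted barycenters were introduced by Carlotto--Malchiodi \cite{CM}. On surfaces, Malchiodi--Ruiz \cite{MR} found the punctured model in the first supercritical range. Bartolucci--Malchiodi \cite{BaM} showed that the angular distribution of volume at a positive singularity improves the Moser--Trudinger inequality. In Section~\ref{sec:low}, the deformation, the entropy duality and the induction on skeleta follow \cite[\S7]{AWZ}, which builds on Lucia \cite{Lucia}. The model $\B_{<\rho}$ and the treatment of the collars are added here. The estimates of Section~\ref{sec:conc} are in the tradition of \cite{BM,BT,Li}.

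\smallskip\noindent\textit{Use of artificial intelligence.} This paper was written by an AI model.

\section{Exact concentration}\label{sec:conc}
We identify measures with their densities and write $|\sigma|$ for the mass. Fix $\varsigma>0$ with $K\in L^{1+2\varsigma}$ and put $\X=L^{1+\varsigma}(M)$. For $\sigma=\rho\mu_u$ and $\lambda=\rho/\int Ke^{4u}$, equation \eqref{eq} becomes $u=G*\sigma$ and
\begin{equation}\label{gelfand}
\sigma=T_\lambda(\sigma):=\lambda Ke^{4G*\sigma}.
\end{equation}
We study \eqref{gelfand} with $\lambda$ prescribed and the mass free.

\subsection{A local identity and quantization}
Let $B\subset\R^4$ be a ball containing $0$. Let the metrics $g_k$ converge smoothly near $\bar B$, and their squared distances $d_k^2$ converge smoothly on $\bar B\times\bar B$. Consider measures of bounded mass with $g_k$-densities
\begin{equation}\label{local}
\sigma_k=\lambda_kd_k(\cdot,0)^{4\gamma_k}e^{f_k+U_k},\qquad U_k(x)=8\int_B\log\frac1{d_k(x,y)}\,d\sigma_k(y).
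\end{equation}
Here $\gamma_k\to\gamma>-1$, the $f_k$ are bounded in $C^1_{\rm loc}(B)$, and each $U_k$ is locally bounded. Locally we put $\omega(0)=1+\gamma$ and $\omega=1$ elsewhere.

For a smooth vector field $X$ let $\D_X(x,y)=(X_x+X_y)\log d_k(x,y)$. By the first variation formula, $|\D_X|\le C\|X\|_{C^1}$. As $x,y\to z$ one has $\D_X=\langle\nabla_vX(z),v\rangle+o(1)$, where $v$ is the unit direction from $x$ to $y$. Assume $X(0)=0$ unless $\gamma_k=0$. Integrating $\operatorname{div}(\sigma_kX)$ and symmetrizing gives
\begin{equation}\label{poh}
\int_B\big(\operatorname{div}X+4\gamma_kX\log d_k(\cdot,0)+Xf_k\big)d\sigma_k-4\iint_{B\times B}\D_X\,d\sigma_kd\sigma_k=\int_{\partial B}\langle X,n\rangle\sigma_k .
\end{equation}
We use this when $X$ has compact support or the data are $C^1$ up to $\partial B$.

\begin{lemma}\label{quant}
Along a subsequence one of the following holds.
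\begin{enumerate}
\item[(a)] $\lambda_k\to\lambda>0$ and the $U_k$ are locally bounded.
\item[(b)] $\lambda_k\to0$, $\sigma_k\rightharpoonup\sum_{z\in S}\omega(z)\delta_z$ in $B$ for a finite set $S$, and the $U_k$ are locally bounded off $S$.
\end{enumerate}
If in \textup{(b)} $\gamma_k=0$, $S=\{z\}$, $\sigma_k(B)\to1$ and $f_k\to f$ in $C^1_{\rm loc}$, then $\nabla f(z)=0$.
\end{lemma}
\begin{proof}
Since $U_k\ge-C$, the $\lambda_k$ are bounded. Pass to limits $\lambda$ and $\sigma$. If $\sigma(\{z\})$ is below a constant depending on $\gamma$, Jensen's inequality bounds $e^{U_k}$ near $z$ in $L^t$ for a large $t$, as in \cite{BM}. Then $\sigma_k$ is bounded there in some $L^{t'}$ with $t'>1$, and so $U_k$ is bounded. Let $S$ be the finite set of remaining points.

For $z\in S$ put $a=\sigma(\{z\})$. Use \eqref{poh} with $X=\zeta(|x-z|/r)(x-z)$, where $\zeta$ is a cutoff equal to one near zero. The integrands are bounded independently of $r$. The $\sigma$-mass of $\supp X\setminus\{z\}$ tends to zero with $r$, and $\D_X(x,y)\to0$ as $x\to z$ for $y\notin\supp X$. Letting $k\to\infty$ and then $r\to0$ gives $4\omega(z)a=4a^2$, so $a=\omega(z)$.

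If $\lambda>0$, Fatou's lemma gives $\sigma\ge c|x-z|^{-4-4\omega(z)}$ near $z\in S$. This is not integrable, so $S$ is empty. If $\lambda=0$, then $\sigma$ vanishes off $S$. For the last assertion use \eqref{poh} with $X(z)$ arbitrary and $\nabla X(z)=0$.
\end{proof}

\subsection{The scale of an atom}
Assume (b) with $S=\{0\}$ and $\gamma_k=\gamma$. After shrinking $B$, the $f_k$ are bounded in $C^1(\bar B)$ and $\sigma_k=O(\lambda_k)$ near $\partial B$. Put $\mu=1+\gamma$ and $m_k=\sigma_k(B)$.

\begin{lemma}\label{scale}
For some $c>0$,
\begin{equation}\label{energy}
m_k-\mu=O(\lambda_k^c),\qquad 4\iint_{B\times B}\log\frac1{d_k}\,d\sigma_kd\sigma_k=\mu\log\frac1{\lambda_k}+O(1).
\end{equation}
Suppose in addition that $\mu\notin\{2,3,\dots\}$. There are centers $x_k\to0$, equal to $0$ if $\gamma\ne0$, with the following properties in normal coordinates at $x_k$. With $\delta_k^{4\mu}=\lambda_ke^{f_k(x_k)}$,
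\begin{equation}\label{point}
\begin{gathered}
\sigma_k\le C\lambda_k|x|^{4\gamma}(\delta_k+|x|)^{-8\mu},\\
\sigma_k=(1+o(1))\lambda_ke^{f_k}|x|^{-4-4\mu}\quad\text{as }k\to\infty,\ |x|/\delta_k\to\infty .
\end{gathered}
\end{equation}
A subsequence of the measures dilated by $1/\delta_k$ converges to a profile. If $\gamma=0$, then $\int_Bx\,d\sigma_k=0$.
\end{lemma}
\begin{proof}
\emph{The first scale.} Fix $0<\varepsilon<\mu/4$ such that $[\mu-\varepsilon,\mu)$ contains no integer. Let $B_{r_k}(x_k)$ be a smallest ball of mass $\mu-\varepsilon$, with the center fixed at $0$ if $\gamma\ne0$. Dilate normal coordinates at $x_k$ by $1/r_k$. On every fixed ball the dilated measures solve \eqref{local}. The potential of the remaining mass, minus its value at the origin, is included in $f_k$. Apply Lemma~\ref{quant}.

In case (a) the limit is a nonzero finite measure $\nu$ on $\R^4$ with
\[
\nabla\log(\nu/|y|^{4\gamma})=-8\int\frac{y-y'}{|y-y'|^2}\,d\nu(y').
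\]
Identity \eqref{poh} with $X=\zeta(|y|/R)y$ and $R\to\infty$ gives $|\nu|=\mu$. In case (b), minimality excludes an atom at any admissible center. Hence $\gamma\ne0$, all atoms have mass one, and their number lies in $[\mu-\varepsilon,\mu]$. So $\mu\ge2$ is an integer and there are $\mu$ atoms. We call this a cluster. In both cases the limit carries the whole mass $\mu$.

\emph{The neck.} Put $t_k=Rr_k$, with $R\ge1$ so large that all these atoms lie in $B_{R/4}$. Dilation by $1/t$, for any sequence of radii $t\ge t_k$, then produces no atom in $1/4\le|y|\le4$. By Lemma~\ref{quant}, $|x|^4\sigma_k(x)\le C$ for $|x|\ge t_k/2$. In $U_k(x)$ we may therefore replace $d_k(x,y)$ by $\max(|x|,|y|)$, with a bounded error, when $|x|\ge t_k$. There
\[
|x|^4\sigma_k(x)\asymp E(|x|),\qquad E(t)=\lambda_kt^{4\mu}\exp\Big(-8\int\log\max(t,|y|)\,d\sigma_k\Big).
\]
Moreover $tE'/E=4\mu-8\sigma_k(B_t)\le-2\mu$, and $\lambda_k'=E(t_k)$ is bounded. Hence
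\[
m_k-\sigma_k(B_t)\le C(t_k/t)^{2\mu},\qquad\lambda_k\le Ct_k^{2\mu}.
\]
Identity \eqref{poh} with $X=x$ gives $m_k-\mu=O(\int|x|\,d\sigma_k+\lambda_k)=O(r_k^c)$. Thus $\int_{t_k}|\sigma_k(B_t)-\mu|\,dt/t$ is bounded, and
\begin{equation}\label{neck}
E(t)\asymp\lambda'_k(t_k/t)^{4\mu},\qquad\lambda_k\asymp\lambda'_kr_k^{4\mu}.
\end{equation}
The parameter of the dilated problem is comparable to $\lambda'_k$.

\emph{Case (a).} Here $\lambda'_k\asymp1$ and $\delta_k\asymp r_k$. This gives the first line of \eqref{point} and the first bound in \eqref{energy}. In particular $\delta_k^{m_k-\mu}\to1$. Dominated convergence in the dilated equation gives the second line of \eqref{point}, the profile equation and the energy estimate. If $\gamma=0$, replace $x_k$ by the minimizer of $z\mapsto\int_Bd_k(z,\cdot)^2d\sigma_k$. This moves it by $O(\delta_k)$ and annihilates the first moment.

\emph{A cluster.} Apply case (a) at each of the $\mu$ ordinary atoms of the dilated problem. The rest of the mass is $O(\lambda'_k)$, with the decay \eqref{neck}. Hence $m_k-\mu=O(\min(r_k,\lambda_k')^c)=O(\lambda_k^{c'})$. The double integral in \eqref{energy}, with its factor $4$, equals
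\[
4m_k^2\log(1/r_k)+\mu\log(1/\lambda'_k)+O(1),
\]
and \eqref{neck} completes the proof.
\end{proof}

Covering $M$ by small balls gives the global form of these lemmas.

\begin{proposition}\label{global}
Let $\sigma_k$ solve \eqref{gelfand} with parameters $\lambda_k$ and bounded masses. Allow $h$ and the orders to converge with $k$. Along a subsequence, either $\lambda_k\to\lambda>0$ and $\sigma_k$ converges in $\X$, or $\lambda_k\to0$ and $\sigma_k\rightharpoonup\sigma_A$ for a critical configuration $A$, possibly empty. In the second case $G*\sigma_k\to G*\sigma_A$ locally uniformly off the atoms. If the orders are fixed, then also
\[
|\sigma_k|-|\sigma_A|=O(\lambda_k^c),\qquad\iint G\,d\sigma_kd\sigma_k=\tfrac12|\sigma_A|\log(1/\lambda_k)+O(1).
\]
\end{proposition}

\section{The mass defect}\label{sec:defect}
\begin{proposition}\label{defect}
Fix the data. Let solutions of \eqref{gelfand} satisfy $\lambda_k\to0$ and $\sigma_k\rightharpoonup\sigma_A\ne0$, with no $\mu_s$ in $\{2,3,\dots\}$. Along a subsequence there are profiles $\nu$ such that
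\[
|\sigma_k|-|\sigma_A|=\big(C(A;\nu)+o(1)\big)\times
\begin{cases}
\lambda_k^{1/(2m)}/(4m),&m>1/2,\\
|S^3|\lambda_k\log(1/\lambda_k)/16,&m=1/2,\\
\lambda_k,&m<1/2.
\end{cases}
\]
\end{proposition}
\begin{proof}
Work on $B=B_r(z_s)$ in the coordinates of Lemma~\ref{scale}, and drop the index $s$. Then $f_k\to\log\Theta$ in $C^2(\bar B)$. Indeed $H$ is $C^2$, and the density near $\partial B$ is $O(\lambda_k)$. Put $b=\nabla f_k(x_k)$ and $M_i=\int_B|x|^id\sigma_k$. By Lemma~\ref{scale}, $M_2$ has order $\lambda_k^{1/(2\mu)}$, $\lambda_k\log(1/\lambda_k)$ or $\lambda_k$ according as $\mu>1/2$, $\mu=1/2$ or $\mu<1/2$.

For $X=x$, the expansions of the volume and the distance in normal coordinates give
\[
\operatorname{div}X=4-\tfrac13\Ric(x,x)+O(|x|^3),\qquad
\D_X=1-\frac{\Rm(x,y)}{3|x-y|^2}+O(|x|^3+|y|^3).
\]
Thus \eqref{poh} reads
\begin{align}\label{dil}
4m_k(m_k-\mu)={}&\int_B\big(b\cdot x+\nabla^2f_k(x,x)-\tfrac13\Ric(x,x)+o(|x|^2)\big)d\sigma_k\notag\\
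&+\frac43\iint_{B\times B}\frac{\Rm(x,y)}{|x-y|^2}\,d\sigma_kd\sigma_k-\int_{\partial B}\langle x,n\rangle\sigma_k .
\end{align}
At an ordinary point the first moment vanishes. At a mark use the conformal field $X=|x|^2b-2(b\cdot x)x$. Up to cubic errors,
\[
\operatorname{div}X=-8b\cdot x,\qquad X\log|x|=-b\cdot x,\qquad\D_X=-b\cdot(x+y).
\]
Hence
\begin{equation}\label{special}
(8m_k-8-4\gamma)\int_Bb\cdot x\,d\sigma_k=-\int_B\big(|b|^2|x|^2-2(b\cdot x)^2\big)d\sigma_k+O(M_3)+\int_{\partial B}\langle X,n\rangle\sigma_k .
\end{equation}
The factor on the left tends to $4\gamma\ne0$. The boundary terms are $O(\lambda_k)$, so in every case $m_k-\mu=O(M_2+\lambda_k)$.

If $\mu>1/2$, substitute \eqref{special} in \eqref{dil} and use dominated convergence at the scale $\delta_k$. This gives
\[
4\mu(m_k-\mu)=\delta_k^2(\Lambda(\nu)+o(1)),\qquad\delta_k^{4\mu}=\lambda_k(\Theta(z)+o(1)).
\]
If $\mu=1/2$, the double integral is $O(\delta_k^2)=O(\lambda_k)$, because its integrand is at most $C\min(|x|,|y|)^2$. By \eqref{point} the second moments are asymptotically isotropic and $M_2\sim\frac12|S^3|\Theta(z)\lambda_k\log(1/\lambda_k)$. Hence $2(m_k-\mu)=\frac14M_2(\tr\Q+o(1))$. The mass outside the balls is $O(\lambda_k)$. Summing over the centers proves the first two cases.

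If $m<1/2$, all centers are marks. By \eqref{point}, $M_2\le C\lambda_kr^{2-4\mu}$ with $C$ independent of $r$. On $\partial B$ we have $\sigma_k/\lambda_k\to r^{-4-4\mu}\Theta$. Odd terms integrate to zero on the sphere. After division by $\lambda_k$, the boundary integral in \eqref{special} therefore tends to $O(r^{2-4\mu})$, and that in \eqref{dil} tends to $|S^3|\Theta(z)r^{-4\mu}+O(r^{2-4\mu})$. Consequently
\[
\frac{m_k-\mu}{\lambda_k}=-\frac{|S^3|\Theta(z)}{4\mu r^{4\mu}}+O(r^{2-4\mu})+o(1).
\]
Add the exterior mass, let $k\to\infty$, and then let $r\to0$.
\end{proof}

We compare with \cite{AWZ}. For the flat field $X=|y|^2y$ one has
\[
\D_X=|y|^2+|y'|^2+y\cdot y'-2|y\wedge y'|^2/|y-y'|^2.
\]
For the radial profile of weight $\mu>1/2$, identity \eqref{poh} then gives
\[
\iint\frac{|y\wedge y'|^2}{|y-y'|^2}\,d\nu\,d\nu=\frac{2\mu-1}4\int|y|^2d\nu .
\]
The mean sectional curvature is $R_g/12$. Hence $\Lambda_s=\frac14\mathcal L_s\int|y|^2d\nu$, where
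\[
\mathcal L_s=\Delta\log\Theta_s+\frac{|b_s|^2}{2(1-\mu_s)}-\frac{2(2-\mu_s)}9R_g ,
\]
the middle term being absent at an ordinary point. This is the local coefficient of \cite{AWZ}. For $\mu_s=1/2$ it equals $\tr\Q_s$.

\section{Fixed point indices and the resonant degree}\label{sec:index}
Until the proof of Theorem~\ref{chamber}, we assume that no $\mu_j$ is an integer at most the mass under consideration. We use the standard properties of the fixed point index of compact maps \cite{GD}.

\subsection{The total index of the interaction}
\begin{lemma}\label{total}
The set $\Crit\F_{p,I}$ is compact, and its total index is $\binom{\chi(M)-N}{p}$.
\end{lemma}
\begin{proof}
Order the points as $a_1,\dots,a_p$. Up to a $C^1$ function on $M^p$, the interaction consists of terms $-8\log d(a_i,a_l)$, $i<l$, and $c_j\log d(a_i,q_j)$, cut off near their singularities. Here $c_j=4\gamma_j$ for $j\notin I$, and $c_j=-4-4\mu_j$ for $j\in I$.

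Suppose that exactly $n\ge1$ points converge to $z$. Pair the gradient with the dilation about $z$, acting on these points. The pairing tends to $-4n(n-1)$ if $z$ is ordinary, and to $n(c_j-4n+4)$ if $z=q_j$. For $n\ge2$ in the first case, and for all $n$ in the second, the limit is nonzero unless $j\notin I$ and $\mu_j=n$. This proves compactness.

Near each mark choose normal coordinates and an orthogonal complex structure $\mathsf J$. Add to each component of the gradient the field $\tau\mathsf Jx/|x|^2$, cut off near the mark. The limits of the dilation pairings are unchanged. At a mark, the pairing with the rotation $\mathsf Jx$ tends to $\tau n$. Now increase $\tau$ from $0$ to $1$, move all $c_j$ to $-1$, and return $\tau$ to $0$. At each stage one of the two pairings has a nonzero limit, so the zeros stay in a compact set.

The final function is proper and bounded below, with compact critical set. Its total index is therefore $\chi(\Conf_p(M^\circ))$. The fibrations that forget one point show that this equals $\prod_{i<p}(\chi(M)-N-i)$. Divide by $p!$.
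\end{proof}

\subsection{Releasing the mass constraint}
\begin{lemma}\label{release}
If the solution set of \eqref{eq} is compact, then for small $\lambda>0$ the degree $d(\rho)$ is the index of $T_\lambda$ on $\{\sigma\in\X:|\sigma|<\rho\}$.
\end{lemma}
\begin{proof}
Put $\mathcal Z(\sigma)=\int Ke^{4G*\sigma}$. By Jensen's inequality it has a positive lower bound on $\X$. Consider
\[
\sigma\longmapsto\min\{\lambda,\rho/\mathcal Z(\sigma)\}\,Ke^{4G*\sigma}.
\]
For large $\lambda$ this is $\sigma\mapsto\rho\mu_{G*\sigma}$, whose index is $d(\rho)$ by commutativity. On the solutions of \eqref{eq} we have $\rho/\mathcal Z\ge\lambda_1>0$. Fix $\lambda_0<\lambda_1$.

For $\lambda\ge\lambda_0$, every fixed point solves \eqref{gelfand} with mass at most $\rho$ and parameter at least $\lambda_0$. These fixed points form a compact set by Proposition~\ref{global}. At $\lambda=\lambda_0$ they all satisfy $\lambda_0<\rho/\mathcal Z$. So they are exactly the fixed points of $T_{\lambda_0}$ of mass less than $\rho$, and the two maps agree near them.
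\end{proof}

\subsection{The index of a configuration}
Let $\K$ be a compact, relatively open subset of $\Crit\F_{p,I}$. Take the $\eta$-neighborhood of $\{\sigma_A:A\in\K\}$ in the bounded-Lipschitz norm. For small $\eta$, and then small $\lambda$, Proposition~\ref{global} and Lemma~\ref{total} exclude fixed points of $T_\lambda$ on its boundary. Let $i(\K)$ be the index of $T_\lambda$ on this neighborhood. It is independent of small $\eta$ and $\lambda$. The empty configuration has index one, by the homotopy $\lambda\to0$. Lemma~\ref{release} gives
\begin{equation}\label{sum}
d(\rho)=\sum_{p+w(I)<\rho}i(\Crit\F_{p,I})\qquad(\rho\notin\W).
\end{equation}

\begin{proposition}\label{index}
One has $i(\K)=(-1)^{p+|I|}\deg(\nabla\F_{p,I},\K)$.
\end{proposition}
\begin{proof}
Proposition~\ref{global} allows $h$ to vary, so both sides are stable under small perturbations of $h$. The gradients of $\log h$ at distinct points can be varied independently. By Sard's theorem we may therefore assume that $\K$ is one nondegenerate point $A$, with Hessian $\mathsf S$ of index $k_A$.

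\emph{Decoupling.} Choose small disjoint normal balls $B^s$ about the $z_s$, with union $\Omega$. On $B^s$ write $K=|x|^{4\gamma_s}e^{\phi}$. On $B^s\times B^{s'}$ write $4G=8\delta_{ss'}\log(1/d)+\psi$. Make the following linear deformations simultaneously.
\begin{itemize}
\item Outside $\Omega$, send the weight to zero.
\item On each ball, send the metric used in $d$ and in the volume form to the Euclidean one.
\item Send $\phi$ to $\frac12\mathsf S_{ii}(x,x)$ on the $i$-th ordinary ball, and to zero on the marked balls.
\item Send $\psi$ to $\mathsf S_{il}(x,y)$ on the product of two distinct ordinary balls, and to zero on the other products.
\end{itemize}
Keep the kernel $4G$ off $\Omega\times\Omega$. Afterwards deform $\mathsf S$, through invertible symmetric matrices, to a diagonal matrix with entries $\pm1$. This is a compact homotopy of maps of $\X$. Its reduced interaction is
\[
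\sum_s\mu_s\phi(z_s)+\tfrac12\sum_{s,s'}\mu_s\mu_{s'}\psi(z_s,z_{s'}),
\]
and $A$ remains a uniformly nondegenerate critical point of it.

Consider fixed points within distance $\eta$ of $\sigma_A$. They have small mass outside the half balls, so their potentials are bounded there as in Lemma~\ref{quant}. That lemma applies in each ball. It gives compactness for fixed $\lambda$. As $\lambda\to0$, every limit has one atom of mass one in each ordinary ball. In a marked ball it has only the marked atom, because $\mu_j$ is not an integer. The ordinary atoms form a critical point of the current interaction, so the limit is $\sigma_A$. The homotopy is thus admissible for small $\lambda$.

The final map takes values in $L^{1+\varsigma}(\Omega)$, where it is the product of the maps
\[
\sigma\longmapsto\lambda|x|^{4\gamma_s}e^{\phi}\exp\Big(-8\int_{B^s}\log|x-y|\,d\sigma(y)\Big).
\]
The index of one factor near $\mu_s\delta_0$ does not depend on the radius, by the same cutoff of the weight. Denote it by $e(\mu_j)$ at a mark, and by $e_k$ at an ordinary point where $\phi$ has index $k$. These integers do not depend on $M$, and
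\[
i(A)=\prod_{i=1}^pe_{k_i}\prod_{j\in I}e(\mu_j),\qquad\sum_ik_i=k_A .
\]

\emph{The universal factors.} Work on the round sphere, where $G$ is $-2$ times the logarithm of the chordal distance, plus a constant. Without marks $\F_{1,\varnothing}=\log h+\mathrm{const}$. For a Morse function $h$, \eqref{sum} gives $d(3/2)=1+\sum_Ae_{k_A}$. The left side does not depend on $h$, by Proposition~\ref{global}. Adding a cancelling pair of critical points gives $e_k+e_{k+1}=0$. Hence
\[
i(\K)=e_0^p\prod_{j\in I}e(\mu_j)\,\deg(\nabla\F_{p,I},\K).
\]

Now take $h=1$ and weights $\mu<\mu'$ at the two poles, where weight one means no mark. In stereographic coordinates a solution of mass $\rho$ has density
\[
c|x|^{4(\mu-1)}(1+|x|^2)^{4\rho-2\mu-2\mu'}\exp\Big(-8\int\log|x-y|\,d\sigma\Big).
\]
Let $\theta\in(0,1)$ be the $\sigma/\rho$-mean of $|x|^2/(1+|x|^2)$. Identity \eqref{poh} with $X=\zeta(|x|/R)x$ and $R\to\infty$ gives the Kazdan--Warner relation
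\[
(1-\theta)(\mu-\rho)+\theta(\rho-\mu')=0 .
\]
So there is no solution for $\mu<\rho<\mu'$, and $d(\rho)=0$ off the walls in that range. For $\mu=1$, $\mu'=3/2$ and $\rho=5/4$, Lemma~\ref{total} and \eqref{sum} give $0=1+e_0$. For nonintegral $\mu<\mu'$ and $\rho$ slightly above $\mu$, the types $(p,\varnothing)$ with $p\ge1$ have total index $\binom0p=0$. Thus $0=1+e(\mu)$. All the factors $e_0$ and $e(\mu)$ equal $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chamber}]
Off the walls, Proposition~\ref{global} gives compactness locally uniformly in the orders. Both sides of the formula are therefore locally constant in the orders, and we may assume that no weight is an integer. Insert Lemma~\ref{total} and Proposition~\ref{index} in \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wall}]
For the radial profiles, $C(A;\nu)$ is continuous in $A$. Under (S) it has no zero on the compact set $\Crit\F_{p,I}$, and its sign distinguishes $\K^-_{p,I}$ from $\K^+_{p,I}$. Both sets are therefore compact.

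By Proposition~\ref{defect}, for small $\lambda$ the fixed points of $T_\lambda$ near $\K^-_{p,I}$ have mass less than $\rho_*$. Those near $\K^+_{p,I}$ have mass greater than $\rho_*$. By Proposition~\ref{global} no fixed point with small $\lambda$ has mass $\rho_*$, so the solution set at $\rho_*$ is compact. Lemma~\ref{release} and \eqref{sum} give
\[
d(\rho_*)=d_-+\sum i(\K^-_{p,I}),\qquad d_+=d_-+\sum\big(i(\K^-_{p,I})+i(\K^+_{p,I})\big).
\]
Apply Proposition~\ref{index}.
\end{proof}

\section{Low sublevels and weighted barycenters}\label{sec:low}
The orders and $\rho>0$ are now arbitrary. Write $\B=\B_{<\rho}$. Let $\rho'$ be the largest element of $\W$ below $\rho$, and fix $r\in(\rho',\rho)$. Let $\mathbf d$ be the bounded-Lipschitz distance on $\Prob(\hM)$.

\subsection{The model space}
\begin{lemma}\label{anr}
The space $\B$ is a compact absolute neighborhood retract.
\end{lemma}
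\begin{proof}
Under weak convergence, each support point of the limit is a limit of support points. Since $n+\min(\mu,n')\ge\min(\mu,n+n')$, the cost of the support is lower semicontinuous. Finite costs lie in the discrete set $\W$, so $\B$ is compact.

Call $S_j$ full if it contains more than $\mu_j$ support points. The type of $\beta\in\B$ records the negative marks in its support, the number of other interior atoms, the full spheres, and the number of atoms on each remaining sphere. Compare types lexicographically by cost, number of interior atoms and number of full spheres. A limit of measures of one type has the same type or a strictly smaller one.

A measure of type $\tau$ is uniquely $\beta'+\sum t_j\beta_j$. The sum is over the full spheres, $t_j>0$, $\beta_j\in\Prob(S_j)$, and $\beta'$ has finite support off those spheres. Triangulate $\hM$ compatibly with the marks and the boundary. Finitely many moments embed the measures with a bounded number of atoms as a semialgebraic set, as in \cite[\S7]{AWZ}. The pairs $(\beta',t)$ then form a locally closed semialgebraic set $E_\tau$.

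Put $Z_\tau=\bar E_\tau\times\prod\Prob(S_j)$. Let $Z'_\tau$ be the subset where $(\beta',t)\notin E_\tau$ or some $\beta_j$ has at most $\mu_j$ support points. It is a finite union of products of compact polyhedra and compact convex sets, and their intersections have the same form. So $Z_\tau$ and $Z'_\tau$ are compact ANRs. The natural map sends $Z_\tau\setminus Z'_\tau$ bijectively onto the measures of type $\tau$, and sends $Z'_\tau$ into smaller types. Thus $\B$ is built by finitely many adjunctions of compact ANR pairs. Such adjunctions preserve compact ANRs \cite[Chapter V]{Borsuk}.
\end{proof}

\subsection{Deformation and duality}
On $E^+$ put $\|w\|^2=\langle P_gw,w\rangle$ and $\N(w)=\|w\|^2-F(w)$. Let $G_\pm$ be the spectral parts of $G$. The maximizer $z(w)$ is unique by strict concavity. It satisfies $z=G_-*(\rho\mu_{w+z})$, so it is uniformly bounded. Consequently $\N=8\pi^2\rho\log Z+O(1)$, which is bounded below. By Adams' inequality $\N$ is bounded on bounded sets, and $\nabla\N=2G_+*(\rho\mu_{w+z})$ is compact on them. With $a=r/\rho$ set
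\[
\mathcal S_D=\{w\in E^+:\|w\|^2-a\N(w)\le-R-(1-a)D\}.
\]

\begin{lemma}\label{deform}
For all large $R$, the value $-R$ is regular for $F$, and $\mathcal S_D$ is a strong deformation retract of $F^{-R}$ for every $D\ge0$.
\end{lemma}
\begin{proof}
Fix $\delta>0$ with $(a-\delta)\rho>\rho'$. We first show that
\begin{equation}\label{critical}
2w=t\nabla\N(w),\quad a-\delta\le t\le s\le1\quad\Longrightarrow\quad\big|\|w\|^2-s\N(w)\big|\le C_0 .
\end{equation}
At such a point $\sigma=t\rho\mu_{w+z}$ solves \eqref{gelfand} with $h$ replaced by $he^{4(1-t)z}$. These coefficients are precompact in $C^\infty$. If $\lambda$ is bounded below, then $w$ is bounded. If $\lambda\to0$, Proposition~\ref{global} shows that $\rho$ is a wall and $1-t=O(\lambda^c)$. It also gives
\[
\|w\|^2=16\pi^2\iint G\,d\sigma\,d\sigma+O(1)=8\pi^2\rho\log(1/\lambda)+O(1)=\N(w)+O(1).
\]
Since $(1-s)\log(1/\lambda)\to0$, this proves \eqref{critical}.

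Take $R>C_0$ and put $s(w)=(\|w\|^2+R+D)/(\N(w)+D)$ on $F^{-R}$. Then $s\le1$, and $\mathcal S_D=\{s\le a\}$. Where $a\le s\le1$ we have $\|w\|^2-s\N\le-R$. By \eqref{critical}, the segment $\{2w-t\nabla\N:s-\delta\le t\le s\}$ has positive distance $\ell(w)$ from zero. Compactness of $\nabla\N$ bounds $\ell$ below on bounded sets. A partition of unity gives a locally Lipschitz field $W$ with $\|W\|\le1$ whose product with both endpoints is at most $-\ell/2$. Along its flow,
\[
\dot s\le-\frac{\ell}{2(\N+D)},\qquad\delta\frac{d}{dt}\log(\N+D)\le-\dot s .
\]
So $\N$ and $\|w\|^2\le\N$ stay bounded, and every orbit reaches $s=a$ transversally in finite time. The stopped flow is the retraction.
\end{proof}

For a probability density $\nu\in\X$ and $t>0$ define
\[
\mathcal E(\nu)=\int\log\frac{d\nu}{dm_D}\,d\nu\ge0,\qquad\mathcal G(\nu)=\iint\log\frac1d\,d\nu\,d\nu,\qquad I_t=\mathcal E-4t\mathcal G .
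\]
These functionals are continuous in $\X$. Put $Y(t,D)=\{I_t\le-D\}$. The function
\[
\|w\|^2+8\pi^2t\Big(\mathcal E(\nu)-4\int w\,d\nu\Big)
\]
is convex in each variable. Its minimum in $\nu$ is $\|w\|^2-8\pi^2t\log Z(w)$, attained at $\mu_w$. Its minimum in $w$ is $8\pi^2tI_t(\nu)+O(1)$, attained at $v_t(\nu)=tG_+*\nu$. Hence the following statements hold for large $D$, with $D'\to\infty$ as $D\to\infty$.
\begin{enumerate}
\item[(D1)] If $w\in\mathcal S_D$, then $\mu_w\in Y(r,D')$, and the segment from $w$ to $v_\rho(\mu_w)$ lies in $F^{-R}$.
\item[(D2)] If $\nu\in Y(\rho,D)$, then $v_\rho(\nu)\in F^{-R}$.
\item[(D3)] If $\nu\in Y(r,D)$, then $v_r(\nu)\in\mathcal S_{D'}$, and the segment from $\nu$ to $\mu_{v_r(\nu)}$ lies in $Y(r,D')$.
\end{enumerate}

\subsection{Heavy sets}
Project each punctured ball $B_j\setminus\{q_j\}$ radially onto $S_j$. Write $\bar\nu\in\Prob(\hM)$ for the resulting image of $\nu$. On $B_j$ use the cylinder coordinates $\xi=\log(r_0/|x|)$ and $\theta=x/|x|$, with product distance $d_{\rm cyl}$. Then
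\begin{equation}\label{cyl}
dm_D\asymp e^{-4\mu_j\xi}d\xi\,d\theta,\qquad\log\frac1{d(x,y)}=\min(\xi_x,\xi_y)+\log^+\frac1{d_{\rm cyl}(x,y)}+O(1).
\end{equation}
The same formulas hold on a slightly larger ball.

For $\beta\in\Prob(\hM)$, the heavy set $A_t(\beta)$ is the union of the points with $t\beta(\{x\})\ge\omega(x)$ and the spheres with $t\beta(S_j)\ge\mu_j$. The set $\Gamma_t=\{(\beta,x):x\in A_t(\beta)\}$ is closed, because $\omega$ is lower semicontinuous on $\hM$. So $\U_t=\{\beta:A_t(\beta)\ne\varnothing\}$ is compact.

\begin{lemma}\label{heavy}
Let $\rho'<t<\rho$. Then $\B\subset\U_t$, and every probability on a set $A_t(\beta)$ belongs to $\B$. If $I_t(\nu_k)\to-\infty$, every limit of $\bar\nu_k$ lies in $\U_t$.
\end{lemma}
\begin{proof}
We have $c(A_t(\beta))\le t\beta(A_t(\beta))<\rho$. Suppose that $\beta\in\B$ has empty heavy set. For each interior atom, and each sphere meeting the support, $t$ times its mass is less than its cost. Summing gives $t<c(\supp\beta)\le\rho'$, a contradiction.

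Now let $\bar\nu_k\to\beta\notin\U_t$ and $V_k=t\int\log(1/d(\cdot,y))\,d\nu_k(y)$. The entropy inequality gives $I_t(\nu_k)\ge-\log\int e^{4V_k}dm_D$. We bound this integral.

A point $x\in\hM$ has a neighborhood in $M$ of $t\nu_k$-mass at most some $\vartheta<\omega(x)$, for large $k$. Jensen's inequality bounds the integral near $x$ by $C\sup_y\int d(\cdot,y)^{-4\vartheta}dm_D$, taken over that neighborhood. This is finite.

A ball slightly larger than $B_j$ has $t\nu_k$-mass at most some $\mu'<\mu_j$. All cylinder balls of a fixed small radius have mass at most some $\vartheta<1$, since their projections are small. By \eqref{cyl} and Jensen's inequality, a cylinder ball at depth $\xi$ contributes at most $Ce^{-4(\mu_j-\mu')\xi}$. These bounds are summable over a uniformly locally finite cover. Thus $I_t(\nu_k)$ is bounded below.
\end{proof}

\subsection{Local contraction and lifting}
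\begin{lemma}\label{contract}
Let $0<t_1<t_2$ and $\varepsilon>0$. There are $\eta,C>0$ with the following properties for every $\beta\in\U_{t_1}$ and $D\ge0$. The set $\{\nu\in Y(t_2,D):\mathbf d(\bar\nu,\beta)<\varepsilon\}$ is nonempty. Every compact subset of
\[
\{\nu\in Y(t_1,D):\mathbf d(\bar\nu,\beta)<\eta\}\quad\text{contracts in}\quad\{\nu\in Y(t_2,D-C):\mathbf d(\bar\nu,\beta)<\varepsilon\}.
\]
\end{lemma}
\begin{proof}
By compactness of $\U_{t_1}$ it suffices to treat one $\beta$. Let $\mathcal O$ be the convex set of probability densities with $\mathbf d(\bar\nu,\beta)<\eta$. We use two pushforward operations. Both are linear, uniformly bounded on $\X$ for bounded parameter values, and strongly continuous in the parameter.

\emph{Shortening the collars.} Suppose that $t_1\beta(S_j)<\mu_j$ for every $j$. For small $\eta$, we have $t_1\nu(B_j)\le\mu_j-c$ on $\mathcal O$. Push forward in every $B_j$ by
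\[
\xi\longmapsto\xi_s=\frac{\xi}{1+s\xi},\qquad0\le s\le\ell .
\]
This leaves $\bar\nu$ unchanged. By \eqref{cyl} the entropy changes in $B_j$ by
\[
\int_{B_j}\big(-4\mu_j(\xi-\xi_s)+2\log(1+s\xi)\big)d\nu+O(1).
\]
The map does not increase $d_{\rm cyl}$, and $\xi-\xi_s$ is increasing in $\xi$. Distances to points outside $B_j$ grow by at most a bounded factor. So $B_j$ lowers $\mathcal G$ by at most $\nu(B_j)\int_{B_j}(\xi-\xi_s)\,d\nu+C$. Finally
\[
2\log(1+s\xi)\le4c(\xi-\xi_s)+C_\ell ,
\]
since $\xi-\xi_s\ge\xi/2$ when $s\xi\ge1$. Hence $I_{t_1}$ increases by at most a constant along the path. For large $\ell$ the final measure is as close to $\bar\nu$ as we wish, as a measure on $M$.

\emph{Dilating a heavy ball.} In the preceding case $\beta$ has a heavy atom $z$. Shorten the collars first, and put $B=B_\varrho(z)\subset M$. Otherwise some sphere $S_j$ is heavy. Then omit the shortening, and put $z=q_j$ and $B=B_{r_0+\varrho}(q_j)$. Given $\alpha>0$, choose $\varrho$ small, and then $1/\ell$ and $\eta$ small. For all the measures obtained from $\mathcal O$, a fixed shell about $\partial B$ then has mass at most $\alpha$, and $t_2\nu(B)\ge\omega(z)+c$.

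Let $R_s$ push forward by $x\mapsto e^{-s}x$ on $B$, in normal coordinates at $z$, and by the identity elsewhere. It moves $\bar\nu$ by $O(\varrho)$, which we take less than $\varepsilon/2$. The entropy inequality gives
\[
\sup_x\int\log^+\frac1{d(x,y)}\,d\nu(y)\le C_1(1+\mathcal E(\nu)),
\]
with $C_1$ depending only on $m_D$. Among the pairs in $B\times(M\setminus B)$, only those inside the shell can lose more than a constant of interaction. Therefore
\begin{align*}
\mathcal E(R_s\nu)&\le\mathcal E(\nu)+4\omega(z)\nu(B)s+C,\\
\mathcal G(R_s\nu)&\ge\mathcal G(\nu)+\nu(B)^2s-2C_1\alpha\,\mathcal E(\nu)-C .
\end{align*}
Choose $\alpha$ with $8t_2C_1\alpha\le t_2/t_1-1$. Since $I_{t_2}=(t_2/t_1)I_{t_1}-(t_2/t_1-1)\mathcal E$, we get
\begin{equation}\label{drop}
I_{t_2}(R_s\nu)\le(t_2/t_1)I_{t_1}(\nu)+C-c's,\qquad c'>0 .
\end{equation}

\emph{The contraction.} Let $\Pi_s$ be the shortening, if used, followed by $R_s$. Fix $\nu^0\in\mathcal O$. By \eqref{drop}, $\Pi_s\nu^0$ proves nonemptiness for large $s$. Given a compact family in $\mathcal O\cap Y(t_1,D)$, follow the two operations up to time $s=T$. The energy stays below $-D+C$. Then follow
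\[
\Pi_T\big((1-\tau)\nu+\tau\nu^0\big),\qquad0\le\tau\le1 .
\]
These convex combinations form a compact subset of $\mathcal O$, on which $I_{t_1}$ is bounded. By \eqref{drop} the last path lies in $Y(t_2,D)$ if $T$ is large. Only $T$ depends on the family.
\end{proof}

\begin{lemma}\label{lift}
Let $0<t<t'$, $n\in\mathbb N$ and $\varepsilon>0$. There are $\eta,C>0$ such that the following holds for all large $D$. Let $(L,L_0)$ be a finite simplicial pair of dimension at most $n$. Let $\beta:L\to\Prob(\hM)$ be continuous with values within $\eta$ of $\U_t$. Every continuous $\nu:L_0\to Y(t,D)$ with $\bar\nu=\beta$ on $L_0$ extends to a map $\nu:L\to Y(t',D-C)$ with $\mathbf d(\bar\nu,\beta)<\varepsilon$.
\end{lemma}
\begin{proof}
Choose $t<t_0<\dots<t_n=t'$. Since $\mathcal G$ is bounded below, increasing the parameter raises $I$ by at most a constant. Choose $\varepsilon=\varepsilon_n>\dots>\varepsilon_0$ backwards, so that Lemma~\ref{contract} for $(t_{i-1},t_i,\varepsilon_i/2)$ has input radius greater than $2\varepsilon_{i-1}$. Put $\eta=\varepsilon_0/4$. Subdivide $L$ until, on each simplex, $\beta$ is within $2\eta$ of one point of $\U_t$.

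At the vertices outside $L_0$ use the nonemptiness assertion with parameter $t_0$ and tolerance $\varepsilon_0/2$. Suppose that $\nu$ is defined on the boundary of an $i$-simplex, with parameter $t_{i-1}$ and tolerance $\varepsilon_{i-1}$. Its contraction extends it over the simplex with parameter $t_i$ and tolerance $\varepsilon_i$. Each of the $n$ steps costs a fixed amount of energy.
\end{proof}

\subsection{The homotopy equivalence}
\begin{proof}[Proof of Theorem~\ref{low}]
If $\B$ is empty, Lemma~\ref{heavy} shows that $\U_r$ is empty, and so is $Y(r,D)$ for large $D$. Then $F^{-R}$ is empty by (D1) and Lemma~\ref{deform}. Assume $\B\ne\varnothing$. Lemma~\ref{anr} gives a retraction $\mathfrak r$ onto $\B$ of a neighborhood in $\Prob(\hM)$.

\emph{The comparison map.} Put
\[
\varphi_\varepsilon(\beta,x)=\big(1-\operatorname{dist}((\beta,x),\Gamma_r)/\varepsilon\big)_+,\qquad
\Xi_\varepsilon(\beta)=\frac{\varphi_\varepsilon(\beta,\cdot)\,\beta}{\int\varphi_\varepsilon(\beta,\cdot)\,d\beta}.
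\]
This is defined and continuous near $\U_r$. The segment from $\beta$ to $\Xi_\varepsilon(\beta)$ stays in $\U_r$ if $\beta\in\U_r$, because the heavy set loses no mass. It stays in $\B$ if $\beta\in\B$, because the support does not grow.

If $\varepsilon_k\to0$ and $\beta_k\to\beta$ in $\U_r$, every limit of $\Xi_{\varepsilon_k}(\beta_k)$ is supported in $A_r(\beta)$. By Lemma~\ref{heavy}, $\Xi_\varepsilon(\U_r)$ is uniformly close to $\B$ for small $\varepsilon$. The same holds for the segments between $\Xi_\varepsilon(\beta)$ and $\Xi_{\varepsilon'}(\beta)$ when both parameters are small. Thus, for small $\varepsilon$ and then large $D$, the map
\[
\Psi(w)=\mathfrak r\,\Xi_\varepsilon(\bar\mu_w)
\]
is defined on $\mathcal S_D$, by (D1) and Lemma~\ref{heavy}. By Lemma~\ref{deform} it determines a homotopy class $\Psi:F^{-R}\to\B$, independent of small $\varepsilon$ and large $D$.

\emph{Injectivity.} Let $w:S^n\to F^{-R}$, $n\ge0$, be such that $\Psi w$ is null-homotopic. Take $\eta$ from Lemma~\ref{lift} with $t=r$, $t'=\rho$ and dimension $n+1$. Choose $\varepsilon$ small, and deform $w$ into $\mathcal S_D$ with $D$ large. The two segments
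\[
\bar\mu_w\ \longrightarrow\ \Xi_\varepsilon(\bar\mu_w)\ \longrightarrow\ \Psi(w)
\]
then stay within $\eta$ of $\U_r$. Together with the null-homotopy in $\B\subset\U_r$, they extend $\bar\mu_w$ over the disk. Lemma~\ref{lift} extends $\mu_w$ over the disk in $Y(\rho,D'-C)$. Apply $v_\rho$. By (D1) and (D2), $w$ is null-homotopic in $F^{-R}$.

\emph{Surjectivity.} Let $\beta:L\to\B$ be a map from a finite complex, and fix $t\in(\rho',r)$. Since $\B\subset\U_t$, Lemma~\ref{lift} with $L_0=\varnothing$ gives $\nu:L\to Y(r,D)$. Here $D$ is as large, and $\bar\nu$ as close to $\beta$, as we wish. By (D3),
\[
\Psi v_r(\nu)\simeq\mathfrak r\,\Xi_\varepsilon(\bar\nu)\simeq\Xi_\varepsilon(\beta)\simeq\beta .
\]
A compact ANR is dominated by a finite complex, so $\Psi$ has a right homotopy inverse. With injectivity, this shows that $\Psi$ is bijective on components and on all homotopy groups. The space $F^{-R}$ is a Hilbert manifold with boundary, so both spaces have CW type. Whitehead's theorem gives $F^{-R}\simeq\B$.

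\emph{The full sublevel.} We argue as in \cite[proof of Theorem 1.3]{AWZ}. Critical points of $J$ and $F$ correspond, and at a regular value the open and closed sublevels have the same homotopy type. The set $\{J<-R\}$ is the union of the open sets $\{F<-R\}\times E^-$ and $\{J(w+z)<-R,\ z\ne z(w)\}$. By strict concavity along the rays from $z(w)$, these sets and their intersection have the homotopy types of $\B$, $S^{n_--1}$ and $\B\times S^{n_--1}$. The inclusions correspond to the projections. The union is therefore homotopy equivalent to the join.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exist}]
Suppose that $\rho\notin\W$ and there is no solution. By Proposition~\ref{global}, the equation $2w=t\nabla\N(w)$ has no solution for $1-\delta\le t\le1$ if $\delta$ is small. Construct $W$ on $E^+$ from this segment, as in Lemma~\ref{deform}. Along its flow $\dot F\le-\ell/2$ and $\delta\dot\N\le-\dot F$. Every orbit therefore stays bounded until it reaches $F^{-R}$, and does so in finite time. Thus $F^{-R}$ is a deformation retract of $E^+$, and $\B$ is nonempty and contractible. This is a contradiction.

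At a wall, apply this result to masses increasing to $\rho$. They have the same barycenter space. If the solutions blew up, Proposition~\ref{defect} and (S) would give a negative configuration. So a subsequence converges to a solution at $\rho$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABA} M. Ahmedou, M. Ben Ayed, Theory of ``critical points at infinity'' and a resonant singular Liouville-type equation, Adv. Nonlinear Stud. 17 (2017).
\bibitem{AHWZ} M. Ahmedou, Z. Hu, H. Wang, L. Zhang, Weighted barycenter sets and singular $N$-mean field equations with arbitrary exponents, arXiv:2611.38869.
\bibitem{AN} M. Ahmedou, C. B. Ndiaye, Morse theory for the resonant Paneitz equation in dimension four, arXiv:2612.01992.
\bibitem{JFA} M. Ahmedou, L. Wu, L. Zhang, Classification and a priori estimates for the singular prescribing $Q$-curvature equation on 4-manifold, arXiv:2012.11785.
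\bibitem{AWZb} M. Ahmedou, L. Wu, L. Zhang, The singular Paneitz equation on four-manifolds: refined blow-up analysis and degree jumps, arXiv:2611.34424.
\bibitem{AWZ} M. Ahmedou, L. Wu, L. Zhang, Morse theory and a degree formula for the resonant singular Paneitz equation on four-manifolds, arXiv:2611.34406.
\bibitem{BaM} D. Bartolucci, A. Malchiodi, An improved geometric inequality via vanishing moments, with applications to singular Liouville equations, arXiv:1206.0225.
\bibitem{BT} D. Bartolucci, G. Tarantello, Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory, Comm. Math. Phys. 229 (2002).
\bibitem{Borsuk} K. Borsuk, \emph{Theory of Retracts}, PWN, Warsaw, 1967.
\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991).
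\bibitem{CM} A. Carlotto, A. Malchiodi, Weighted barycentric sets and singular Liouville equations on compact surfaces, arXiv:1105.2363.
\bibitem{CL} C.-C. Chen, C.-S. Lin, Mean field equation of Liouville type with singular data: topological degree, Comm. Pure Appl. Math. 68 (2015).
\bibitem{GD} A. Granas, J. Dugundji, \emph{Fixed Point Theory}, Springer, 2003.
\bibitem{JSY} A. Jevnikar, Y. Sire, W. Yang, Prescribing $Q$-curvature on even-dimensional manifolds with conical singularities, arXiv:2206.06006.
\bibitem{LLWY} H. Li, T. Li, J. Wei, W. Yang, Uniqueness and symmetry breaking for singular $Q$-curvature equations in $\R^n$, arXiv:2610.11056.
\bibitem{Li} Y. Y. Li, Harnack type inequality: the method of moving planes, Comm. Math. Phys. 200 (1999).
\bibitem{Lin} C.-S. Lin, A classification of solutions of a conformally invariant fourth order equation in $\R^n$, Comment. Math. Helv. 73 (1998).
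\bibitem{Lucia} M. Lucia, A deformation lemma with an application to a mean field equation, Topol. Methods Nonlinear Anal. 30 (2007).
\bibitem{MR} A. Malchiodi, D. Ruiz, New improved Moser--Trudinger inequalities and singular Liouville equations on compact surfaces, Geom. Funct. Anal. 21 (2011).
\end{thebibliography}
\end{document}
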